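# A short proof that positive residues characterize rational Ahlfors functions only in degree at most two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fortier Bourque and Younsi proved that positivity of the residues characterizes rational Ahlfors functions of degree two, and is neither necessary nor sufficient in any higher degree. Their proof uses a computer calculation, conformal welding, Koebe uniformization and invariance of domain. We give a short proof that uses none of these. A linear boundary value problem tells us what the arguments of the residues must be, and both counterexamples then come from one explicit family. The same family gives a negative answer to a question of those authors.

## 1. Introduction

Let $X$ be a domain in the Riemann sphere containing $\infty$. Let $\gamma$ be the maximum of $\operatorname{Re}f'(\infty)$ over holomorphic $f:X\to\mathbb D$ with $f(\infty)=0$, where $f'(\infty)=\lim_{z\to\infty}zf(z)$. The maximizer is unique and is called the *Ahlfors function* of $X$.

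A rational map $R$ of degree $n$ is *good* if $R(\infty)=0$ and $X=\{|R|<1\}$ is an $n$-connected domain. A good map has simple poles (see §2), so
$$R(z)=\sum_{j=1}^n\frac{a_j}{z-p_j}.$$
A good map is a *rational Ahlfors function*, or simply *Ahlfors*, if it is the Ahlfors function of $X$. Jeong and Taniguchi [5] asked which residues and poles give such maps. We prove the following theorem in full.

**Theorem A** (Fortier Bourque and Younsi [1, Theorems 1.4–1.6]).

1. *For every $n\ge3$, there is a good map of degree $n$ with positive residues that is not Ahlfors, and there is a rational Ahlfors function of degree $n$ whose residues are not all positive.*
2. *The rational Ahlfors functions of degree two are exactly the maps $\frac{a_1}{z-p_1}+\frac{a_2}{z-p_2}$ with $a_1,a_2>0$ and $a_1+a_2<|p_1-p_2|$.*
3. *A good map with real poles and real residues is Ahlfors if and only if its residues are positive.*

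### Previous proofs

The proof of (1) in [1] starts from a numerical estimate $\gamma\ge1.20037>1.2=R'(\infty)$ for one cubic map, obtained by the method of Younsi and Ransford [9]. A perturbation extends this example to higher degrees.

The second half of (1) is then proved by contradiction. Ahlfors' degree theorem, conformal welding, Koebe's circle domain theorem and Carathéodory convergence are used to embed a $3n$-dimensional parameter space in the space of good maps. Brouwer's invariance of domain and a connectedness argument finish the proof. The treatments in [2] and in the survey [8] follow the same route, and I know of no other.

The proofs of (2) and (3) in [1] also use theorems of Bieberbach–Grunsky and of Pommerenke.

### What is new

We prove a criterion for a good map to be Ahlfors (Proposition 3), from which all three parts follow. Part (1) is obtained in the following more precise form.

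**Theorem B.** *Let $n\ge3$. For $\varepsilon>0$ and $\theta\in\mathbb R$, put*
$$R_\theta(z)=\varepsilon\left(\frac{e^{i\theta}}{z-i}+\frac{e^{-i\theta}}{z+i}+\sum_{j=3}^n\frac1{z-j}\right).$$
*For every sufficiently small $\varepsilon$, all the maps $R_\theta$ are good, $R_0$ is not Ahlfors, and $R_\theta$ is Ahlfors for some $\theta$ with $e^{i\theta}\ne1$.*

A Taylor expansion replaces the computer calculation, and the intermediate value theorem replaces the parameter space argument.

Question 3.5 of [1] asks whether a good map with positive residues and $R(\bar z)=\overline{R(z)}$ must be Ahlfors. The numerical evidence there suggested that it must, at least in degree three. The map $R_0$ shows that the answer is no in every degree $n\geq3$. Problem 5.10 of [8] asks for an explicit rational Ahlfors function whose residues are not all positive. Ours is explicit except for the angle $\theta$, which we do not determine in closed form.

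### Tools

We use textbook function theory, including the Dirichlet problem and Green's function, and one classical duality theorem. Write $A(X)$ for the functions holomorphic on $X$ and continuous on $\overline X$.

**Garabedian's duality** ([3]; see also [4, Chapter I, Theorem 4.1] or [9, Theorem 2.2]). *If a domain $X\ni\infty$ is bounded by finitely many disjoint analytic Jordan curves, then*
$$\gamma=\min\Big\{\frac1{2\pi}\int_{\partial X}|\psi|\,|dz| \;:\; \psi\in A(X),\ \psi(\infty)=1\Big\},$$
*and the minimum is attained.*

The earlier proof also depends on this theorem, which underlies the numerical method of [9]. We use no result of [1], [2] or [5].

The boundary value problem in Lemma 2 is the classical "modified Dirichlet problem" [7]. Expansions of analytic capacity for unions of small discs, in the spirit of Lemma 4, appear in [6] and [9].

## 2. The criterion

A rational map $R$ of degree $n$ with $R(\infty)=0$ is good exactly when all its critical values lie in $\mathbb D$. Indeed, if $X$ is an $n$-connected domain, the Riemann–Hurwitz formula for $R:X\to\mathbb D$ places all $2n-2$ critical points in $X$. Conversely, if the critical values lie in $\mathbb D$, then
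$$T=1/R$$
is an unbranched covering over a disc slightly larger than $\overline{\mathbb D}$. The complement of $X$ then consists of $n$ disjoint closed analytic Jordan discs $K_j$, and $T$ maps a neighbourhood of each one conformally onto that larger disc.

Let $R$ be good. Each $K_j$ contains one simple pole $p_j$, and $T'(p_j)=1/a_j$. Orient $\Gamma_j=\partial K_j$ counterclockwise and put $\Gamma=\bigcup\Gamma_j$. Since $T'\neq0$ on $K_j$, we can define a harmonic function near $K_j$ by
$$v_j=\arg(a_jT'),\qquad v_j(p_j)=0.$$

We use the following observation twice.

> $(*)$ If $g\in A(X)$, then every closed half-line starting at a point of $g(\overline X)$ meets $g(\Gamma)$.

This is clear if $g$ is constant. Otherwise $g(X)$ is open, so the last point of the compact set $g(\overline X)$ on the half-line is not in $g(X)$.

**Lemma 1.** *Let $g\in A(X)$ with $g(\infty)=0$, and let $t\in\mathbb R^n$. If $|\operatorname{Im}g-t_j|\le\delta$ on $\Gamma_j$ for every $j$, then $|t_j|\le2n\delta$ for every $j$.*

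*Proof.* Apply $(*)$ to horizontal half-lines. The interval $\operatorname{Im}g(\overline X)$, which contains $0$, is then covered by the $n$ intervals $[t_j-\delta,t_j+\delta]$, and it meets each of them. Their union is therefore an interval of length at most $2n\delta$ containing $0$ and every $t_j$. ∎

**Lemma 2.** *There are a unique vector $\Theta=\Theta(R)\in\mathbb R^n$ and a function $h$ holomorphic near $\overline X$ such that*
$$h(\infty)=0,\qquad \operatorname{Im}h=v_j-\Theta_j\ \text{ on }\Gamma_j\quad(1\le j\le n).\tag{1}$$
*The vector $\Theta$ has the following properties.*

(a) *If $g\in A(X)$, $g(\infty)=0$, $t\in\mathbb R^n$, and $|\operatorname{Im}g-(v_j-t_j)|\le\delta$ on $\Gamma_j$ for all $j$, then $|\Theta_j-t_j|\le2n\delta$ for all $j$.*

(b) *$\Theta$ depends continuously on the poles and residues of the good map $R$.*

(c) *If $R(\bar z)=\overline{R(z)}$ and $p_k=\bar p_j$, then $\Theta_k=-\Theta_j$. In particular, for such $R$ we have $\Theta_j=0$ at every real pole.*

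*Proof.* For $t\in\mathbb R^n$, let $u_t$ solve the Dirichlet problem on $X$ with boundary values $v_j-t_j$ on $\Gamma_j$. Schwarz reflection, applied to $u_t-v_j+t_j$, extends $u_t$ harmonically across each $\Gamma_j$.

Consider the affine map $\mathbb R^n\to\mathbb R^n$ that sends $t$ to the value $u_t(\infty)$ and the periods of the conjugate of $u_t$ around $\Gamma_1,\dots,\Gamma_{n-1}$. Suppose $t$ is in the kernel of its linear part. Then $u_0-u_t=\operatorname{Im}g$ for some $g\in A(X)$ with $g(\infty)=0$, and Lemma 1 with $\delta=0$ gives $t=0$. The affine map thus has exactly one zero $\Theta$, which is the first assertion.

(a) Apply Lemma 1 to $g-h$.

(b) Let the poles and residues of a good map $\tilde R$ tend to those of $R$. Then $\tilde R\to R$ uniformly in the spherical metric. Hence the closure of $\tilde X$ and the sets $\tilde K_j$, $\tilde\Gamma_j$ eventually lie in any given neighbourhoods of $\overline X$, $K_j$, $\Gamma_j$ respectively. Also $\tilde v_j\to v_j$ uniformly near $K_j$. So eventually $h\in A(\tilde X)$, and $\operatorname{Im}h=\tilde v_j-\Theta_j(R)+o(1)$ uniformly on $\tilde\Gamma_j$. Apply (a) to $\tilde R$ with $g=h$.

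(c) We have $v_k(\bar z)=-v_j(z)$, so $\overline{h(\bar z)}$ has imaginary part $v_j+\Theta_k$ on $\Gamma_j$. Now use the uniqueness of $\Theta$. ∎

**Proposition 3.** *A good map $R$ is Ahlfors if and only if*
$$\arg a_j\equiv\Theta_j(R)\pmod{2\pi}\qquad(1\le j\le n).$$
*In that case $e^h/T'>0$ on $\Gamma$, and $R'(\infty)>0$.*

*Proof.* On $\Gamma$ we have $dT=iT\,|dT|$. So every $\psi\in A(X)$ with $\psi(\infty)=1$ satisfies
$$R'(\infty)=\frac1{2\pi i}\int_\Gamma R\psi\,dz=\frac1{2\pi}\int_\Gamma\psi\,\frac{|T'|}{T'}\,|dz|.\tag{2}$$
It follows that the outer terms in
$$\operatorname{Re}R'(\infty)\le\gamma\le\frac1{2\pi}\int_\Gamma|\psi|\,|dz|$$
are equal exactly when $\psi/T'\ge0$ on $\Gamma$. By Garabedian's duality, $R$ is Ahlfors if and only if such a $\psi$ exists.

By (1),
$$\arg(e^h/T')\equiv\arg a_j-\Theta_j\quad\text{on }\Gamma_j.\tag{3}$$
If the stated congruences hold, we can therefore take $\psi=e^h$, and (2) gives $R'(\infty)>0$.

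Conversely, suppose such a $\psi$ exists. By (3), the function $g=\psi e^{-h}$ maps $\Gamma_j$ into the closed ray from $0$ with argument $\Theta_j-\arg a_j$. Applying $(*)$ to half-lines pointing away from $0$ shows that $g(X)$ lies in the union of these $n$ rays. So $g(X)$ is not open, and $g\equiv g(\infty)=1$. Each of the rays is then the positive real axis, which gives the congruences. ∎

**Proof of Theorem A(3).** Lemma 2(c) gives $\Theta=0$. Apply Proposition 3. ∎

## 3. Degree at least three

**Lemma 4.** *Fix distinct points $p_1,\dots,p_n$. Let $R=\varepsilon\sum_j(z-p_j)^{-1}$ and $c_j=\sum_{l\ne j}(p_j-p_l)^{-1}$. As $\varepsilon\to0^+$,*
$$\Theta_k(R)=2\varepsilon^2\operatorname{Im}\sum_{j\ne k}\frac{\bar c_j}{p_j-p_k}+O(\varepsilon^3).$$

*Proof.* The critical values of $R$ are finite and proportional to $\varepsilon$, so $R$ is good for small $\varepsilon$. The function $w=\varepsilon T$ does not depend on $\varepsilon$ and is a local coordinate at each $p_k$. Near $p_k$ we have $w=(z-p_k)-c_k(z-p_k)^2+\cdots$, so
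$$\frac1{z-p_k}=\frac1w-c_k+O(w),\qquad \log w'=-2c_kw+d_kw^2+O(w^3)$$
for some constant $d_k$. Also $v_k=\operatorname{Im}\log w'$.

In this coordinate $\Gamma_k$ is the circle $|w|=\varepsilon$. On it we have $z-p_k=O(\varepsilon)$ and
$$\frac{\varepsilon^2}{z-p_k}=\bar w-\varepsilon^2c_k+O(\varepsilon^3),\qquad \frac{\varepsilon^4}{(z-p_k)^2}=\bar w^2+O(\varepsilon^3).$$
Put
$$g(z)=\sum_{j=1}^n\left(\frac{2\bar c_j\,\varepsilon^2}{z-p_j}-\frac{\bar d_j\,\varepsilon^4}{(z-p_j)^2}\right).$$
On $\Gamma_k$, the term $j=k$ equals $-\overline{\log w'}-2\varepsilon^2|c_k|^2+O(\varepsilon^3)$, so its imaginary part is $v_k+O(\varepsilon^3)$. Each term $j\neq k$ equals $-2\varepsilon^2\bar c_j/(p_j-p_k)+O(\varepsilon^3)$. Lemma 2(a), with $\delta=O(\varepsilon^3)$, gives the result. ∎

**Proof of Theorem B, and hence of Theorem A(1).** Label the poles $p_1=i$, $p_2=-i$, and $p_j=j$ for $3\le j\le n$.

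*All the maps $R_\theta$ are good.* Let $\varepsilon<1/(2n)$. The discs $|z-p_j|<1/2$ are disjoint, and $|R_\theta|\le2n\varepsilon<1$ outside their union. Each disc contains one simple pole. By the argument principle, $R_\theta$ takes each value outside $\mathbb D$ exactly once in each disc, so no such value is critical.

*The map $R_0$ is not Ahlfors.* Take $k=1$ in Lemma 4. The sum there is
$$\sum_{j\ne1}\ \sum_{l\ne j}\frac1{(\bar p_j-\bar p_l)(p_j-i)}.$$
The terms with $l=1$ are real. For $2\le j<l$, the terms $(j,l)$ and $(l,j)$ add up to $-M_{jl}$, where
$$M_{jl}=\frac{p_l-p_j}{\bar p_l-\bar p_j}\cdot\frac1{(p_j-i)(p_l-i)}.$$
Every $M_{jl}$ has positive imaginary part:
$$\operatorname{Im}M_{2l}=\operatorname{Im}\frac{i(l+i)^3}{2(l^2+1)^2}=\frac{l^3-3l}{2(l^2+1)^2}>0\qquad(l\ge3),$$
$$\operatorname{Im}M_{jl}=\frac{j+l}{(j^2+1)(l^2+1)}>0\qquad(3\le j<l).$$
There is at least one such pair, because $n\ge3$. Thus $\Theta_1(R_0)=-\kappa\varepsilon^2+O(\varepsilon^3)$ with $\kappa>0$. (For $n=3$, $\kappa=9/50$.) For small $\varepsilon$ this is not a multiple of $2\pi$, so $R_0$ is not Ahlfors by Proposition 3.

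*Some $R_\theta$ is Ahlfors.* Fix such an $\varepsilon$. Each $R_\theta$ commutes with complex conjugation, so Lemma 2(c) gives $\Theta_2=-\Theta_1$ and $\Theta_j=0$ for $j\ge3$. By Proposition 3, $R_\theta$ is Ahlfors whenever
$$\theta=\Theta_1(R_\theta).$$
The right side is continuous in $\theta$ by Lemma 2(b). It is also periodic, hence bounded. By the intermediate value theorem the equation has a real solution. Since $R_0$ is not Ahlfors, this solution has $e^{i\theta}\ne1$, so the residue $\varepsilon e^{i\theta}$ is not positive. ∎

## 4. Degree two

**Proof of Theorem A(2).** For $\lambda\ne0$, the substitution $f\mapsto(\lambda/|\lambda|)f(\lambda z+\mu)$ divides $f'(\infty)$ by $|\lambda|$. It therefore preserves rational Ahlfors functions, as well as good maps. It also divides the residues and the distance between the poles by $|\lambda|$. We use it to normalize $R$.

*Suppose that $a_1,a_2>0$.* Move the poles to $0$ and $1$. The equation $R(z)=s$ becomes $sz^2-(s+a_1+a_2)z+a_1=0$. Its discriminant vanishes at $s=a_1-a_2\pm2i\sqrt{a_1a_2}$. These are the two critical values, as in [1], and both have modulus $a_1+a_2$. So $R$ is good exactly when $a_1+a_2<1$, and it is then Ahlfors by Theorem A(3).

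*Suppose that $R$ is Ahlfors of degree two.* It remains to show that its residues are positive. Since $R'(\infty)>0$, the map $R$ has one finite zero. Move this zero to $0$ and make the product of the poles equal to $1$. Then
$$R(z)=\frac{a}{z+b+1/z},\qquad T'(z)=\frac{1-z^{-2}}a,\qquad a>0,\quad b\in\mathbb C.$$
The domain $X$ is invariant under $z\mapsto1/z$, and it contains $0$, $\infty$ and the critical points $\pm1$. Put
$$W(z)=z\exp\frac{h(z)-h(1/z)}2 .$$
This function fixes $0$, $1$ and $-1$, and its only pole in $X$ is a simple pole at $\infty$.

By Proposition 3, on $\Gamma$ the function $W^2$ is a positive multiple of $z^2T'(z)/T'(1/z)=-1$. So $W$ is purely imaginary on $\Gamma$. By the argument principle, it takes each of the values $\pm1$ exactly once in $X$.

Let $G$ be the Green function of $X$. Both $(W+1)/(W-1)$ and $R$ have modulus one on $\Gamma$, so
$$\log\left|\frac{W(z)+1}{W(z)-1}\right|=G(z,1)-G(z,-1),\qquad -\log|R(z)|=G(z,0)+G(z,\infty).$$
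The first expression vanishes at $z=0$ and at $z=\infty$. Since $G$ is symmetric, the second identity then gives $|R(1)|=|R(-1)|$. Thus $|b+2|=|b-2|$, so $b=i\beta$ with $\beta$ real.

The poles of $R$ are therefore the points $iy$ with $y^2+\beta y-1=0$. Both roots $y$ are real and nonzero, and the residues are
$$\frac1{T'(iy)}=\frac a{1+y^{-2}}>0.\qquad∎$$

## References

[1] M. Fortier Bourque and M. Younsi, *Rational Ahlfors functions*, Constr. Approx. 41 (2015), 157–183; arXiv:1307.5042. Numbering refers to the version of March 2014.

[2] M. Fortier Bourque and M. Younsi, *Finitely connected domains, rational maps and Ahlfors functions*, arXiv:1309.2885.

[3] P. R. Garabedian, *Schwarz's lemma and the Szegő kernel function*, Trans. Amer. Math. Soc. 67 (1949), 1–35.

[4] J. Garnett, *Analytic Capacity and Measure*, Lecture Notes in Math. 297, Springer, 1972.

[5] M. Jeong and M. Taniguchi, *Bell representations of finitely connected planar domains*, Proc. Amer. Math. Soc. 131 (2003), 2325–2328.

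[6] M. S. Mel'nikov, *Analytic capacity: discrete approach and curvature of measure*, Sb. Math. 186 (1995), 827–846.

[7] N. I. Muskhelishvili, *Singular Integral Equations*, Noordhoff, 1953.

[8] M. Younsi, *Analytic capacity: computation and related problems*, arXiv:1705.02912.

[9] M. Younsi and T. Ransford, *Computation of analytic capacity and applications to the subadditivity problem*, Comput. Methods Funct. Theory 13 (2013), 337–382; arXiv:1209.3326.
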